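# Scheduling with precedence constraints by repeated halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulkarni, Li, Tarnawski and Ye gave a $(1+\varepsilon)$-approximation for preemptive, non-migratory makespan scheduling with precedence constraints on a fixed number of machines, and extended it to bounded communication delays. We give one short, elementary proof of both theorems. After a small guess, a greedy rule cuts the instance into two instances of the same problem, each needing barely more than half the time. Recursing gives the result. The running time improves from $n^{(\log n)^{O(\log\log n)}}$ to $n^{O(\log^6 n)}$.

## 1. Problem and result

There are $m$ identical machines and $n\ge2$ jobs. Job $j$ consists of $p_j$ *units* of work, where $p_j$ is a positive integer. The jobs carry a strict partial order $\prec$, and each pair $i\prec j$ has an integer delay $c_{ij}\in\{0,\dots,c\}$. If the constraints are given by an acyclic graph, take its transitive closure and give the added pairs delay $0$.

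Time consists of steps $1,2,\dots$, and a *slot* is a machine together with a step. A *schedule* gives each job $j$ a set of $p_j$ slots, all on one machine but not necessarily consecutive. No slot is used twice. Let $S_j$ and $C_j$ be the first and last steps of $j$. For $i\prec j$ we require

$$S_j>C_i,\qquad\text{and}\qquad S_j>C_i+c_{ij}\ \text{ if $i$ and $j$ use different machines.}$$

The *makespan* is $\max_j C_j$, and $\mathrm{OPT}$ is its minimum. This is the model of [KLTY]. Allowing preemption at non-integer times does not change $\mathrm{OPT}$ (Lemma 3). A schedule uses at most $n$ machines, so we assume $m\le n$.

**Theorem 1.** *For every $0<\varepsilon\le1$, a deterministic algorithm finds a schedule of makespan at most $(1+\varepsilon)\mathrm{OPT}$ in time*

$$\exp\left(O\left(\frac{m(c+1)}{\varepsilon^{3}}\,\log^{7}\frac{n(c+1)}{\varepsilon}\right)\right)$$

*times a polynomial in the input length.*

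### Previous results

Kulkarni, Li, Tarnawski and Ye [KLTY] obtained this approximation ratio in time $n^{(\log n)^{O((m^2/\varepsilon^2)\log\log n)}}$. Their Theorem 1.1 treats $c=0$, and their Theorem 1.2 treats $c=O(1)$. I know of no other proof of either theorem.

More is known for unit jobs without delays:

- Levey and Rothvoss [LR] gave an approximation scheme using the Sherali–Adams hierarchy, and Garg [Ga] made it quasi-polynomial.
- Li [Li] gave a combinatorial scheme with running time $n^{O((m^4/\varepsilon^3)\log^3\log n)}$.
- Das and Wiese [DW] gave a simpler scheme with running time $n^{(\log n)^{O(m/\varepsilon)}}$.
- Two 2026 preprints give exact polynomial-time algorithms, for $m=3$ [O] and for every fixed $m$ [J].

Cutting jobs into chains of unit jobs does not transfer these results to our problem, because it permits migration. For example, $m+1$ independent jobs of length $m$ need time $m+1$ with migration and $2m$ without it [KLTY].

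### What is new

Theorem 1 implies both theorems of [KLTY]. Its running time is quasi-polynomial, even when $m$, $c$ and $1/\varepsilon$ are polylogarithmic in $n$.

The main contribution is the proof. The earlier approximation schemes sort jobs into the levels of an interval hierarchy. They fit the "top" jobs around a schedule of the lower ones, discard what does not fit, and repair the schedule afterwards. In [KLTY] this also requires a lifted linear program, two kinds of conditioning, a two-stage insertion procedure, and a separate treatment of delays.

Here all the work is handed to the two recursive calls, and their schedules are concatenated. There is no linear program, no classification by levels, and no discarding or reinsertion. The analysis rests on one lemma about one cut, and the same lemma handles lengths, non-migration and delays. The only outside theorem used is Hall's marriage theorem, in the routine rounding of Section 4.

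Several ingredients are borrowed:

- Deriving time windows from a few fixed jobs and using earliest-deadline-first goes back to [LR]. The deadline argument itself is classical [Ho].
- Guessing in place of conditioning comes from [Li] and [DW]. Li also distributes jobs between two halves, within a system of relaxed schedules.
- Tying a few jobs to machines, and bounding idle time by earliest completion, come from [KLTY]. The latter refines Graham's argument [Gr].
- Our sampling step is the standard $\varepsilon$-net argument for a finite set system (see [HW]).

## 2. The halving lemma

### Pins and splits

We allow instances in which some jobs are *pinned*: each must run on a prescribed machine. The other jobs are *free*. In the input, all jobs are free.

Divide the units of an instance into two parts $L$ and $R$. Each part is again an instance. Its jobs are those with a unit in that part, their lengths are their numbers of units there, and the order, delays and pins are inherited. Call $(L,R)$ a *split* if

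- every job that occurs in both parts is pinned, and
- no job occurring in $R$ precedes a job occurring in $L$.

**Gluing.** For a split, any schedule of $L$, followed by $c$ idle steps and then any schedule of $R$, is a schedule of the whole instance. Indeed, the pins prevent migration. Consider $i\prec j$. If $i$ occurs in $R$, then $j$ occurs only in $R$, and the schedule of $R$ enforces their constraint. The case where $j$ occurs in $L$ is symmetric. In the remaining case, the $c$ idle steps separate $i$ from $j$.

### The cutting rule

Fix an even integer $k=2h\ge4$ and an integer $B\ge1$, and put

$$q=\left\lceil 2mk^2(2c+1)\ln(3kn)\right\rceil .$$

A *guess* pins at most $q$ further jobs to machines. It then specifies, for every pinned job $j$, old or new, nonnegative integers $x_{j1},\dots,x_{jk}$ with sum $p_j$.

Given a guess, we pack the units into bins $1,\dots,k$ and cut in the middle.

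1. Put $x_{jb}$ units of each pinned job $j$ into bin $b$.
2. For each free job $j$, let $r_j$ be the last bin containing a unit of a pinned predecessor of $j$, or $1$ if there is none. Let $d_j$ be the first bin containing a unit of a pinned successor of $j$, or $k$ if there is none.
3. List the free jobs by nondecreasing $d_j$, breaking ties by a fixed linear extension of $\prec$. Process the bins $b=1,\dots,k$ in turn. While bin $b$ holds fewer than $mB$ units and some unpacked free job has $r_j\le b$, put the first such job, whole, into bin $b$.
4. Let $L$ be the contents of bins $1,\dots,h$, and let $R$ be all other units.

**Lemma 2 (halving).** *Suppose an instance with at most $n$ jobs has a schedule of makespan at most $2hB$. Then, for some guess, $(L,R)$ is a split, and both $L$ and $R$ have schedules of makespan at most $(h+2)B$.*

The rule may put many jobs in a different half from the one in which the given schedule runs them. The idea is that, with well-chosen pins, a free job $j$ has very little work left to wait for after time $r_jB$. It therefore need not stay unfinished while a machine idles for long. The only remaining obstacle is total volume, which the bins control.

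**Proof.** We may assume that the instance is nonempty. Fix a schedule $\sigma$ of makespan at most $kB$. Let *block* $b$ consist of the steps $(b-1)B+1,\dots,bB$. Write $p(X)$ for the total length of a set $X$ of jobs, and put

$$\lambda=\frac{B}{2k(2c+1)}.$$

**Step 1: choosing the guess.** For each job $j$ and each $1\le b\le k$, define

$$P(j,b)=\{i\preceq j:\ \sigma\text{ finishes $i$ after block }b\},$$

$$Q(j,b)=\{i\succeq j:\ \sigma\text{ starts $i$ before block }b\}.$$

Together with the singletons $\{j\}$, these are fewer than $3kn$ sets. Call such a set *heavy* if its total length exceeds $\lambda$.

Draw $q$ jobs independently, with probabilities proportional to their lengths. The total length of all jobs is at most $mkB$, so a given heavy set is missed with probability at most

$$\exp\left(-\frac{q\lambda}{mkB}\right)\le\frac1{3kn}.$$

Hence some outcome meets every heavy set. Pin the jobs of this outcome to their machines in $\sigma$. For every pinned job $j$, let $x_{jb}$ be the number of its units that $\sigma$ runs in block $b$. This is our guess. Under it, the bin of each pinned unit equals its block in $\sigma$.

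Let $j$ be a job that is still free. By the definition of $r_j$ and $d_j$, the schedule $\sigma$ runs $j$ within blocks $r_j,\dots,d_j$, and the sets $P(j,r_j)$ and $Q(j,d_j)$ contain no pinned job. Neither does $\{j\}$. So none of these three sets is heavy:

$$p_j\le\lambda,\qquad p(P(j,r_j))\le\lambda,\qquad p(Q(j,d_j))\le\lambda. \tag{1}$$

**Step 2: the rule produces a split.** We first show that

$$\text{each bin holds at most $mB+\lambda$ units, and each free job $j$ lies in one of the bins $r_j,\dots,d_j$.} \tag{2}$$

A bin starts with at most $mB$ pinned units. It receives a free job, of length at most $\lambda$, only while it holds fewer than $mB$ units. This proves the first claim.

No free job $j$ is packed before bin $r_j$. Suppose that $j$ is still unpacked after bin $d=d_j$ has been processed. Call a free job $i$ *urgent* if $d_i\le d$. Let $a$ be the last of the bins $1,\dots,d$ that holds fewer than $mB$ units or contains a non-urgent free job. Put $a=0$ if there is none.

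By the greedy rule, every urgent job $i$ with $r_i\le a$ lies in one of the bins $1,\dots,a$. So every free job $i$ in bins $a+1,\dots,d$ satisfies $a<r_i$ and $d_i\le d$, and so does $j$. Therefore $\sigma$ runs both $j$ and the entire contents of these bins within blocks $a+1,\dots,d$. That is more than $(d-a)mB$ units in $(d-a)mB$ slots, a contradiction. This proves (2).

Next, if $i\prec j$, then no unit of $i$ lies in a later bin than a unit of $j$:

- If both jobs are pinned, this holds because $\sigma$ is a schedule.
- If exactly one is pinned, it follows from (2).
- If both are free, transitivity gives $r_i\le r_j$ and $d_i\le d_j$. So $i$ becomes available no later than $j$ and comes earlier in the list. It is therefore packed first.

Since free jobs are packed whole, $(L,R)$ is a split.

**Step 3: both halves have short schedules.** Consider the schedules of $L$ in which

- the pinned jobs occupy exactly their slots in the first $h$ blocks of $\sigma$, and
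- no job finishes later than it does in $\sigma$.

One such schedule is obtained by deleting the units of $R$ from $\sigma$. Among them, choose $\tau$ to minimize the sum of completion times. For the rest of this step, completion times $C_i$ and idle slots refer to $\tau$.

*Claim. For every free job $j$ of $L$, each machine has at most $B/(2k)$ idle slots in the steps $(r_jB,\,C_j]$.*

For a job $i$ of $L$, let $\rho_i$ be the latest completion time of a predecessor of $i$ in $L$, or $0$ if there is none. If $i$ is free, then each machine has at most $p_i+2c$ idle slots in $(\rho_i,C_i]$. Otherwise we could skip the first $c$ of these slots and move $i$ into the next $p_i$. The job would then start after $\rho_i+c$ and finish before $C_i-c$. All precedence and delay constraints would still hold, contradicting the choice of $\tau$.

Now take any step $t\in(r_jB,C_j]$. Among the jobs $i\preceq j$ of $L$ with $C_i\ge t$, choose a $\prec$-minimal one. Then $t\in(\rho_i,C_i]$. Also $i\in P(j,r_j)$, because $\sigma$ finishes $i$ no earlier than $\tau$ does. In particular, $i$ is free.

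Thus the intervals $(\rho_i,C_i]$ of the jobs of $L$ in $P(j,r_j)$ cover $(r_jB,C_j]$. By (1), the number of idle slots there on any one machine is at most

$$\sum_{i\in P(j,r_j)}(p_i+2c)\le(2c+1)\lambda=\frac B{2k}.$$

This proves the claim.

Suppose now that $\tau$ runs a unit after block $h+2$. Let $a$ be the last of the blocks $1,\dots,h+2$ in which some machine has more than $B/(2k)$ idle slots. Put $a=0$ if there is none. Let $W$ be the number of units that $\tau$ runs after block $a$. Blocks $a+1,\dots,h+2$ are nearly full, and at least one unit follows them. Since $h+2\le k$,

$$W>(h+2-a)\,m\Bigl(B-\frac B{2k}\Bigr)\ge(h+1-a)mB+\frac{mB}2. \tag{3}$$

On the other hand, each of these $W$ units lies in a bin $b$ with $a\le b\le h$. For a pinned unit, this holds because its bin equals its block. A free job $j$ that runs after block $a$ has $r_j\ge a$, since otherwise $(r_jB,C_j]$ would contain block $a$, contrary to the claim. By (2), its bin is then at least $a$.

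As $W>0$, it follows that $a\le h$, and (2) gives

$$W\le(h+1-a)(mB+\lambda)\le(h+1-a)mB+\frac B2.$$

This contradicts (3). Hence $\tau$ has makespan at most $(h+2)B$.

For $R$, reverse time by $t\mapsto kB+1-t$, and reverse the order $\prec$ and the numbering of the bins. Each pair of jobs keeps its delay. This exchanges the roles of $L$ and $R$, of $r_j$ and $d_j$, and of $P$ and $Q$. The only facts about the guess and the packing used in Step 3 are (1), (2), and the agreement of bins with blocks for pinned units. All three are preserved by the reversal. So the reversed instance $R$ has a schedule of makespan at most $(h+2)B$, and running it backwards gives one for $R$. ∎

## 3. The algorithm

In this section we prove Theorem 1 when every $p_j\le\lceil n/\varepsilon\rceil$. Running all jobs on one machine shows that $\mathrm{OPT}\le U:=n\lceil n/\varepsilon\rceil$. Set

$$D=\lceil\log_{4/3}U\rceil,\qquad h=\lceil 5D/\varepsilon\rceil,\qquad k=2h,\qquad T_0=k(k+4+c).$$

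These parameters, and $q$, stay fixed throughout the recursion.

> **Solve**$(I,T)$, for an instance $I$ and a positive integer $T$:
>
> 1. If $T\le T_0$, search exhaustively for a schedule of $I$ with makespan at most $T$. Return one if it exists, and fail otherwise.
> 2. Put $B=\lceil T/k\rceil$ and $T'=(h+2)B$.
> 3. For each guess that produces a split $(L,R)$, call Solve$(L,T')$ and Solve$(R,T')$. If both calls succeed, glue their schedules and return the result.
> 4. If no guess succeeds, fail.

Run Solve on the input for $T=1,2,\dots,U$, and output the first schedule found.

**Approximation ratio.** For $T>T_0$ we have

$$2T'+c\le(k+4)\Bigl(\frac Tk+1\Bigr)+c\le\Bigl(1+\frac5k\Bigr)T. \tag{4}$$

Since $k\ge10$, this gives $T'\le\frac34T$. The recursion therefore has depth at most $D$.

By Lemma 2 and induction on $T$, the call Solve$(I,T)$ succeeds whenever $I$ has a schedule of makespan at most $T$. So the first success occurs at some $T\le\mathrm{OPT}$.

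By (4) and induction, a call with $\ell$ levels of recursion below it can only return a schedule of makespan at most $(1+5/k)^\ell T$. The output therefore has makespan at most

$$(1+5/k)^D\,\mathrm{OPT}\le e^{\varepsilon/2}\,\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{OPT}.$$

**Running time.** Each level adds at most $q$ pins, so no instance has more than $qD$ pinned jobs. A call therefore tries at most

$$G=(nm+1)^q\,(U+1)^{kqD}$$

guesses, and there are $O(U(2G)^D)$ calls in all. An exhaustive search tries at most $(n+1)^{mT_0}$ ways to fill the slots, and $mT_0=O(q)$. The total time is thus $U^{O(kqD^2)}$. We have

$$D=O(\log U),\qquad k=O(\varepsilon^{-1}\log U),\qquad q=O\bigl(m(c+1)k^2\log U\bigr).$$

Hence the time is $\exp\bigl(O(m(c+1)\varepsilon^{-3}\log^7U)\bigr)$. Since $\log U=O(\log(n/\varepsilon))$, this is within the bound of Theorem 1.

## 4. Arbitrary job lengths

It remains to round large lengths. This step is standard, and we include the details for completeness.

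A *continuous schedule* may preempt jobs at arbitrary real times. Each job still uses one machine. If $j$ starts at time $s_j$ and ends at time $e_j$, then $i\prec j$ requires $s_j\ge e_i$, and $s_j\ge e_i+c_{ij}$ when the machines differ. An ordinary schedule is a continuous one, with step $t$ occupying the time from $t-1$ to $t$.

**Lemma 3.** *If an instance has a continuous schedule of makespan $T$, then it has a schedule of makespan at most $T$.*

**Proof.** Keep each job $j$ on its machine, and allow its units to use the steps in the window $(\lfloor s_j\rfloor,\lfloor e_j\rfloor]$. This window is nonempty because $p_j\ge1$. The delays are integers, so every placement within these windows satisfies the precedence and delay constraints.

Fix a machine and integers $a<b$. The jobs on this machine whose windows lie in $(a,b]$ all start at or after time $a$ and end strictly before time $b+1$. Their total length is an integer less than $b+1-a$, so it is at most $b-a$.

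Any union of windows decomposes into maximal intervals of steps, each window lying in one of them. Hence every set of units on this machine has at least as many allowed steps as it has members. By Hall's theorem, the units can be assigned distinct allowed steps. ∎

Suppose that $p_{\max}=\max_jp_j>n/\varepsilon$, and put

$$u=\lceil\varepsilon p_{\max}/n\rceil,\qquad p'_j=\lceil p_j/u\rceil,\qquad c'_{ij}=\lceil c_{ij}/u\rceil.$$

Then $p'_j\le\lceil n/\varepsilon\rceil$ and $c'_{ij}\le c$, so Section 3 applies to the rounded instance. Also $nu\le2\varepsilon p_{\max}\le2\varepsilon\,\mathrm{OPT}$.

We claim that the rounded optimum satisfies

$$\mathrm{OPT}'\le\mathrm{OPT}/u+2n.$$

Take an optimal schedule and divide all times by $u$. At each of the at most $n$ moments when a job ends, insert a pause of length $2$ on all machines. The jobs ending at that moment are on distinct machines. In the first half of the pause, give each such job $j$ its missing $p'_j-p_j/u<1$ of processing. Leave the second half idle. For every $i\prec j$, the gap between $i$ and $j$ grows by at least $1$, which pays for rounding up the delay. This is a continuous schedule of the rounded instance, so Lemma 3 proves the claim.

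Now solve the rounded instance as in Section 3. Replace every step by $u$ steps, delete surplus units, and report the result as a list of processing intervals. This is a schedule of the original instance, with makespan at most

$$(1+\varepsilon)(\mathrm{OPT}+2nu)\le(1+\varepsilon)(1+4\varepsilon)\,\mathrm{OPT}\le(1+9\varepsilon)\,\mathrm{OPT}.$$

Running the whole algorithm with $\varepsilon/9$ in place of $\varepsilon$ proves Theorem 1. ∎
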